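# Iterating the Benjamini–Hochberg procedure to a fixed point controls the false discovery rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Run the Benjamini–Hochberg (BH) procedure at level $q$ on $m$ p-values. If it makes $r$ rejections, replace $m$ by $m-(1-q)r$, run it again, and repeat until nothing changes. We prove that this procedure controls the false discovery rate (FDR) at level $q$ under independence, for every $m$ and $q$. It always rejects everything rejected by BH or by the step-down test of Gavrilov, Benjamini and Sarkar. The same theorem establishes FDR control for the multiple-stage step-up procedure proposed without proof by Benjamini, Krieger and Yekutieli in 2006. We also enlarge every critical value in the Gavrilov–Benjamini–Sarkar theorem. Finally, we give an exact FDR formula in Dirac–uniform configurations, which shows that the unused part of the level is exponentially small when the null proportion exceeds $q$.

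## 1. Setting and previous results

Fix $q\in(0,1)$. Let $p=(p_1,\dots,p_m)\in[0,1]^m$ be p-values, with order statistics $p_{(1)}\le\dots\le p_{(m)}$ and $p_{(0)}=0$. Let $I_0$ be the set of true nulls, $m_0=|I_0|$ and $m_1=m-m_0$. For a procedure with $R$ rejections, of which $V$ are in $I_0$, put $\mathrm{FDP}=V/(R\vee1)$ and $\mathrm{FDR}=E[\mathrm{FDP}]$.

Our only distributional assumption is
$$
P(p_i\le u\mid p_{-i})\le u\qquad(i\in I_0,\ 0\le u\le1), \tag{C}
$$
where $p_{-i}=(p_j)_{j\ne i}$. It holds if the null p-values are uniform or stochastically larger, mutually independent, and independent of the non-null p-values. The non-null p-values may have any joint law.

Write $\mathrm{BH}[c]$ for the step-up test with *slope* $c$. It rejects the
$$
b(c)=\max\{0\le l\le m:\ p_{(l)}\le lc\}
$$
smallest p-values. The usual BH procedure [2] is $\mathrm{BH}[q/m]$. For independent p-values with uniform nulls and $c\le 1/m$, the FDR of $\mathrm{BH}[c]$ equals $m_0c$ [4]. The case $m_0=m$ is Simes' identity [14].

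**The step-down theorem.** Gavrilov, Benjamini and Sarkar (GBS) [9] proved that, under independence, a step-down test with nondecreasing critical values controls the FDR at level $q$ if
$$
\frac{\alpha_i}{1-\alpha_i}\le\frac{iq}{m+1-i}. \tag{1}
$$
The largest such values define the GBS test. They are the case $\beta=1$ of the family
$$
\alpha_i=\frac{iq}{m+\beta-i(1-q)}. \tag{2}
$$
The case $\beta=0$ is the asymptotically optimal rejection curve of Finner, Dickhaus and Roters [7]. Finite-sample adjustments of that curve are studied in [8, 11].

Benditkis and Janssen [1] extended the GBS theorem to certain martingale dependence models. They also showed that $\alpha_i$ may be replaced by $\max\{\alpha_i,1-(1-q)^{1/m}\}$, which at usual levels changes only $\alpha_1$. The step-up test with the GBS critical values does not control the FDR [9, 11].

**The multiple-stage step-up procedure.** The GBS test is a simplification of a more powerful procedure of Benjamini, Krieger and Yekutieli (BKY) [3], which rejects the $k$ smallest p-values, where
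$$
k=\max\Big\{i:\ \text{for every } j\le i \text{ there is } l\ge j \text{ with } p_{(l)}\le \frac{lq}{m+1-j(1-q)}\Big\}. \tag{3}
$$
As noted in [9, §2], BKY proved FDR control for neither procedure, and [9] treats only the simplification $l=j$. I know of no subsequent proof for (3).

**Uniform improvements.** Say that one procedure *contains* another if its rejection set contains the other's for every $p$. Neither the GBS test nor the standard adaptive procedures [3, 6, 16] contain BH. Two procedures that do are minimally adaptive BH [15] and Goeman's recent closed BH [10]. Both are also valid under positive regression dependence, but neither contains the GBS test in general. Ignatiadis, Wang and Ramdas [12] recently gave uniform improvements of many plug-in procedures, including the two-stage procedure of BKY. These improvements do not contain BH.

## 2. New results

Given slopes $0<c_0\le\dots\le c_{m-1}$, put $c_m=c_{m-1}$. The **iterated BH procedure** starts from $r=0$, repeats $r\leftarrow b(c_r)$ until $r$ no longer changes, and rejects the $r$ smallest p-values.

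The map $r\mapsto b(c_r)$ is nondecreasing. Hence the iterates increase and never pass any $r$ with $b(c_r)\le r$. The final number of rejections therefore satisfies
$$
R=\min\{r:\ b(c_r)\le r\},\qquad b(c_R)=R. \tag{4}
$$
Define
$$
c_r^*=\frac{q}{m-(1-q)r},\qquad 0\le r\le m-1,
$$
and note that $c_r^*<1/m$. We write $\mathrm{BH}^*$ for iterated BH with these slopes.

**Theorem 1.** *Under (C), iterated BH has $\mathrm{FDR}\le q$ whenever $c_r\le c_r^*$ for all $r<m$. In particular:*

*(a) $\mathrm{BH}^*$ has $\mathrm{FDR}\le q$, and it contains BH, the GBS test and procedure (3).*

*(b) Procedure (3) has $\mathrm{FDR}\le qm/(m+q)$. Equality holds when all hypotheses are true and the p-values are independent and uniform.*

By (4), $\mathrm{BH}^*$ can be computed in linear time after sorting. For $j=1,2,\dots$, reject the $j$th smallest p-value as long as $\min_{l\ge j}p_{(l)}/l\le c^*_{j-1}$.

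For pure step-down tests, condition (1) can be weakened at every index.

**Theorem 2.** *Under (C), the step-down test with critical values $0\le\alpha_1\le\dots\le\alpha_m<1$ has $\mathrm{FDR}\le q$ whenever*
$$
\frac{\alpha_i}{1-\alpha_i}\le\frac{iq}{m+1-q-i}\qquad(1\le i\le m). \tag{5}
$$
*Thus $\beta=1-q$ is valid in (2), and it is the smallest constant valid for all $m$. FDR control persists if each $\alpha_i$ is then replaced by $\max\{\alpha_i,1-(1-q)^{1/m}\}$.*

In a *Dirac–uniform configuration*, the non-null p-values are $0$ and the null p-values are independent and uniform. In these configurations $\mathrm{BH}^*$ uses almost all of the level.

**Theorem 3.** *Let $R$ be the number of rejections of $\mathrm{BH}^*$ in a Dirac–uniform configuration.*

*(a) The FDR is exactly*
$$
\mathrm{FDR}=q-q\,\frac{m_1}{m}\,P(R=m).
$$

*(b) If $m_0\ge(q+\delta)m$ with $\delta>0$, then $P(R=m)\le2\exp(-2m_0\delta^4/81)$.*

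*(c) Suppose $m_1\ge1$. If a procedure with $R'$ rejections contains $\mathrm{BH}^*$ and has $\mathrm{FDR}\le q$ in this configuration, then $E[R'-R]\le qm\,P(R=m)$.*

By comparison, BH leaves $qm_1/m$ of the level unused, and the GBS test leaves at least $q^2/(m+q)$ unused (Section 4).

All three theorems come from one optional stopping inequality, Theorem 4 below.

## 3. An optional stopping inequality

### 3.1 Statement

Let $0<c<1/m$. A *rule of slope $c$* is a Borel map $\mathcal R$ from $[0,1]^m$ to subsets of $\{1,\dots,m\}$ with the following properties.

- **(R1)** If $p'\le p$ coordinatewise, then $\mathcal R(p')\supseteq\mathcal R(p)$.
- **(R2)** $\mathcal R(p)$ does not change when a rejected coordinate is decreased or a non-rejected coordinate is increased.
- **(R3)** If $i\in\mathcal R(p)$, then $p_i\le c\,|\mathcal R(p)|$.

Property (R3) is the self-consistency condition of Blanchard and Roquain [5].

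Every step-up or step-down test with nondecreasing critical values $\alpha_l\le lc$ is a rule of slope $c$. To see this, let $N(u)=\#\{j:p_j\le u\}$ and say that $l$ *passes* if $N(\alpha_l)\ge l$. For a step-up test, $R$ is the last passing index. For a step-down test, it is the end of the initial run of passing indices. In both cases, when $R\ge1$ we have $N(\alpha_R)=R$ and $\mathcal R=\{j:p_j\le\alpha_R\}$. This gives (R1) and (R3). The changes in (R2) preserve all passes at indices $l\le R$ and all failures at indices $l>R$, which gives (R2).

Now fix rules $\mathcal R_0,\dots,\mathcal R_T$, of slopes $c_0,\dots,c_T\in(0,1/m)$, that are *nested*:
$$
\mathcal R_0(p)\subseteq\dots\subseteq\mathcal R_T(p)\quad\text{for all }p.
$$
Put
$$
R_t=|\mathcal R_t|,\qquad \bar R_t=R_t\vee1,\qquad V_t=|\mathcal R_t\cap I_0|,\qquad \mathrm{FDP}_t=\frac{V_t}{\bar R_t},\qquad W_t=\frac{1-c_tR_t}{1-c_tm}.
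$$

Call a bounded Borel function $\phi$ on $[0,1]^m$ **$t$-visible** if $\phi(p)$ does not change when a coordinate outside $\mathcal R_t(p)$ is increased. A **monotone stopping rule** is a coordinatewise nonincreasing map $\tau:[0,1]^m\to\{0,\dots,T\}$ such that $\mathbf 1\{\tau>t\}$ is $t$-visible for each $t$.

**Theorem 4.** *Under (C), every monotone stopping rule satisfies*
$$
E\big[W_\tau\,(1-\mathrm{FDP}_\tau)\big]\ge1. \tag{6}
$$
*Consequently, $\mathcal R_\tau$ has $\mathrm{FDR}\le q$ provided that, for every $p$,*
$$
c_\tau\,\big(m-(1-q)R_\tau\big)\le q. \tag{7}
$$

### 3.2 The deletion operator

Let $p^{i\to x}$ denote $p$ with its $i$th coordinate replaced by $x$. Write $\phi^i(p)=\phi(p^{i\to1})$. We use three facts.

- **(V1)** Functions of $\mathcal R_t$ are $t$-visible, by (R2). Sums and products of $t$-visible functions are $t$-visible.
- **(V2)** If $s\le t$, then every $s$-visible function is $t$-visible, by nestedness.
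- **(V3)** If $\phi$ is $t$-visible, then $\phi^i=\phi$ on $\{i\notin\mathcal R_t\}$, and $\phi^i$ is $t$-visible.

For the last assertion, note that $\phi^i$ does not depend on $p_i$, and that $j\notin\mathcal R_t(p)$ implies $j\notin\mathcal R_t(p^{i\to1})$ by (R1).

Define a positive linear operator on bounded Borel functions by
$$
Q_t\phi=\frac1{\bar R_t}\sum_{i\in I_0}\mathbf 1\{i\in\mathcal R_t\}\,\phi^i .
$$
By (V1) and (V3), $Q_t$ preserves $t$-visibility.

By (R3) and $c_tm<1$, a coordinate equal to $1$ is never rejected. Each application of $Q_t$ therefore sets a new coordinate to $1$, so $Q_t^{m+1}=0$. Define further positive operators
$$
G_t=\sum_{k=0}^{m}Q_t^k,\qquad H_t\phi=G_t\big((1-\mathrm{FDP}_t)\phi\big).
$$
Then
$$
G_t(\phi-Q_t\phi)=\phi. \tag{8}
$$
Since $Q_t1=\mathrm{FDP}_t$, this gives $H_t1=1$.

These operators describe a simple random process. Choose a rejected hypothesis uniformly at random. If it is a true null, set its p-value to $1$, recompute $\mathcal R_t$, and repeat. Stop when a non-null is chosen or nothing is rejected. Then $H_t\phi$ is the expected value of $\phi$ at the final vector.

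### 3.3 A deterministic comparison

**Lemma 5.** *Let $s\le t$, and let $\phi$ be $s$-visible and coordinatewise nonincreasing. Then $H_s\phi\le H_t\phi$ pointwise.*

*Proof.* Put $\rho=R_s/\bar R_t$. We first show that
$$
G_t(\rho\psi)\le G_s\psi\qquad\text{for every $s$-visible }\psi\ge0. \tag{9}
$$
For $i\in\mathcal R_t\setminus\mathcal R_s$ we have $\psi^i=\psi$, by (V3). Also $V_t-V_s\le\bar R_t-R_s$. Therefore
$$
Q_t\psi=\rho\,Q_s\psi+\frac{V_t-V_s}{\bar R_t}\,\psi\le\rho\,Q_s\psi+(1-\rho)\psi. \tag{10}
$$
Equivalently, $\rho\psi\le(\psi-Q_t\psi)+\rho\,Q_s\psi$. Applying $G_t$ and using (8) gives
$$
G_t(\rho\psi)-G_t(\rho\,Q_s\psi)\le\psi .
$$
Each $Q_s^k\psi$ is nonnegative and $s$-visible, so this inequality holds with $Q_s^k\psi$ in place of $\psi$. Summing over $k=0,\dots,m$ and using $Q_s^{m+1}=0$ proves (9).

Now let
$$
D=\sum_{i\in I_0}(\phi-\phi^i).
$$
Since $\phi$ is nonincreasing, $D\ge0$. By (V3), $D$ is $s$-visible and only indices $i\in\mathcal R_s$ contribute to it. In particular $D=0$ when $R_s=0$. Moreover, for $u\in\{s,t\}$,
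$$
(1-\mathrm{FDP}_u)\phi=\phi-Q_u\phi-D/\bar R_u .
$$
By (8), it follows that
$$
H_u\phi=\phi-G_u(D/\bar R_u).
$$
Apply (9) to $\psi=D/\bar R_s$, for which $\rho\psi=D/\bar R_t$. This gives $G_t(D/\bar R_t)\le G_s(D/\bar R_s)$, as required. ∎

### 3.4 The probabilistic step

The next lemma is the only use of (C) in the proof of Theorem 4. Its first step is a leave-one-out comparison between rejecting and not rejecting a true null, of the kind used in [3, 9].

**Lemma 6.** *Under (C), every $t$-visible $\phi\ge0$ satisfies $E[G_t\phi]\le E[W_t\phi]$.*

*Proof.* Drop the subscript $t$. Fix $i\in I_0$ and put
$$
L=\bar R(p^{i\to0}),\qquad \pi=P(i\in\mathcal R\mid p_{-i}).
$$
Both $L$ and $\phi^i$ are functions of $p_{-i}$. If $i\in\mathcal R(p)$, then $R(p)=L$ by (R2), and $p_i\le cL$ by (R3). Thus (C) gives $\pi\le cL$, which is equivalent to
$$
\pi\,\frac{1-cL}{L}\le c\,(1-\pi).
$$
Multiply by $\phi^i$, take expectations, and use (V3):
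$$
E\Big[\phi^i\,\mathbf 1\{i\in\mathcal R\}\frac{1-cR}{\bar R}\Big]
\le c\,E\big[\phi^i\,\mathbf 1\{i\notin\mathcal R\}\big]
=c\,E\big[\phi\,\mathbf 1\{i\notin\mathcal R\}\big].
$$
Sum over $i\in I_0$ and divide by $1-cm$. Since $m_0-V\le m-R$,
$$
E[W\,Q\phi]\le E\Big[\frac{c(m_0-V)}{1-cm}\,\phi\Big]\le E\Big[\frac{c(m-R)}{1-cm}\,\phi\Big]=E[(W-1)\phi].
$$
Hence $E[\phi]\le E[W\phi]-E[W\,Q\phi]$. Apply this to the nonnegative visible functions $Q^k\phi$, for $k=0,\dots,m$, and sum. The right side telescopes to $E[W\phi]$. ∎

### 3.5 Proof of Theorem 4

Let $\phi_t=\mathbf 1\{\tau>t\}$, so that $\phi_{-1}=1$ and $\phi_T=0$. For $t\ge0$, the function $\phi_t$ is $t$-visible and nonincreasing. By Lemma 5, pointwise,
$$
\sum_{t=0}^TH_t\mathbf 1\{\tau=t\}
=\sum_{t=0}^TH_t(\phi_{t-1}-\phi_t)
=H_01+\sum_{t=0}^{T-1}\big(H_{t+1}\phi_t-H_t\phi_t\big)\ge1. \tag{11}
$$
By (V1) and (V2), the nonnegative function $(1-\mathrm{FDP}_t)\mathbf 1\{\tau=t\}$ is $t$-visible. Taking expectations in (11) and applying Lemma 6 to each term gives
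$$
1\le\sum_{t=0}^TE\big[W_t(1-\mathrm{FDP}_t)\mathbf 1\{\tau=t\}\big].
$$
This is (6).

Condition (7) is equivalent to $W_\tau\le1/(1-q)$. Under it, (6) gives $E[1-\mathrm{FDP}_\tau]\ge1-q$. ∎

## 4. Proofs of Theorems 1 and 2

In both proofs we take $T=m$ and
$$
\tau=\min\{t:\ R_t\le t\}. \tag{12}
$$
Since $\{\tau>t\}=\bigcap_{s\le t}\{R_s>s\}$, this is a monotone stopping rule, by (R1), (V1) and (V2).

Suppose that $c_t\le c_t^*$ for $t<m$, that $c_m=c_{m-1}$, and that $R_\tau=\tau$. Then (7) holds. For $\tau<m$ this follows from the definition of $c^*_\tau$, and for $\tau=m$ it follows from $c_m<1/m$.

**Proof of Theorem 1.** Take $\mathcal R_t=\mathrm{BH}[c_t]$. These rules are nested. By (4), $R_\tau=\tau$ and $\mathcal R_\tau$ is the iterated BH procedure. Theorem 4 gives $\mathrm{FDR}\le q$.

(a) By (4), $R\ge k$ if and only if, for every $j\le k$, there is $l\ge j$ with $p_{(l)}\le lc_{j-1}$. Thus $R$ is nondecreasing in the slopes, and procedure (3) is iterated BH with
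$$
c_r=\frac{q}{m+q-(1-q)r}<c_r^*. \tag{13}
$$
So $\mathrm{BH}^*$ contains (3). Taking $l=j$ shows that (3) contains the GBS test. Finally, the first iteration of $\mathrm{BH}^*$ is BH, because $c_0^*=q/m$.

(b) Put $q'=qm/(m+q)$. For $r<m$,
$$
\frac{q'}{m-(1-q')r}=\frac{q}{m+q-(1-q+q/m)r}\ge\frac{q}{m+q-(1-q)r}. \tag{14}
$$
The main assertion, applied at level $q'$ to the slopes (13), gives $\mathrm{FDR}\le q'$. If all hypotheses are true and the p-values are independent and uniform, Simes' identity gives $\mathrm{FDR}=P(b(c_0)>0)=mc_0=q'$. ∎

**Proof of Theorem 2.** Condition (5) is equivalent to $\alpha_i\le ic^*_{i-1}$. Put $c_t=c^*_{\min(t,m-1)}$. Let $\mathcal R_t$ be the step-down test with critical values $\min\{\alpha_i,ic_t\}$, $1\le i\le m$. These are nested rules of slopes $c_t$.

The critical values of $\mathcal R_t$ equal $\alpha_i$ for all $i\le t+1$. Suppose the step-down test with values $(\alpha_i)$ makes $k$ rejections. Then $R_t\ge t+1$ for $t<k$, and $R_k=k$. Hence $\tau=R_\tau=k$ and $\mathcal R_\tau$ is that test. Theorem 4 gives $\mathrm{FDR}\le q$.

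For $m=1$, the critical value (2) is $q/(\beta+q)$. Validity for a uniform null therefore requires $\beta\ge1-q$.

The last assertion uses the modification of Benditkis and Janssen [1], which we verify under (C). Let $\sigma=1-(1-q)^{1/m}$ and $h=\#\{i:\alpha_i<\sigma\}$. Let $J$ be the number of non-null p-values that are at most $\sigma$. Since $J$ depends only on non-null p-values, (C) holds conditionally on each of the following two events.

*The event $J<h$.* If all null p-values exceed $\sigma$, the modified test stops after rejecting exactly these $J$ non-nulls. By (C) and successive conditioning, this has conditional probability at least $(1-\sigma)^{m_0}\ge1-q$. The conditional FDR is therefore at most $q$.

*The event $J\ge h$.* Replace these $J$ p-values by $0$ to obtain $p'$, which still satisfies (C). Compare the modified test at $p$ with the original test at $p'$. Both pass the first $h$ indices. Their remaining critical values agree and are at least $\sigma$, and $\{j:p_j\le u\}=\{j:p'_j\le u\}$ for $u\ge\sigma$. So the two tests reject the same set, and the conditional FDR is again at most $q$. ∎

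By (14), Theorem 2 at level $q'$ applies to the GBS critical values. The GBS test thus has $\mathrm{FDR}\le q-q^2/(m+q)$, as stated in Section 2.

## 5. Proof of Theorem 3

**(a)** If $m_1=0$, then $\mathrm{FDR}=P(b(q/m)>0)=q$ by Simes' identity. Assume $m_1\ge1$, and use the rules and stopping time from the proof of Theorem 1. We show that (6) is an equality.

The set $\Omega=\{p:p_j=0\text{ for all }j\notin I_0\}$ is invariant under $p\mapsto p^{i\to1}$ for $i\in I_0$. So the operators of Section 3 act on functions restricted to $\Omega$. On $\Omega$, every $\mathrm{BH}[c_t]$ rejects all non-nulls, and hence
$$
\bar R_t=R_t,\qquad V_t-V_s=R_t-R_s,\qquad m_0-V_t=m-R_t.
$$
The first two identities make (10) an equality. Therefore (9), Lemma 5 and (11) hold with equality on $\Omega$.

For $\mathrm{BH}[c]$, in the notation of Lemma 6, we have $i\in\mathcal R$ if and only if $p_i\le cL$. Indeed, if $p_i\le cL$, then $p$ and $p^{i\to0}$ both have $L$ coordinates at most $cL$. So $R(p)\ge L$ and $i$ is rejected. Thus $\pi=cL$. Together with the third identity above, this makes Lemma 6 an equality.

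We conclude that $E[W_\tau(1-\mathrm{FDP})]=1$. On $\{R<m\}$ we have $W_\tau=1/(1-q)$. On $\{R=m\}$ we have $W_\tau=1$ and $1-\mathrm{FDP}=m_1/m$. Multiplying by $1-q$ gives
$$
1-q=E[1-\mathrm{FDP}]-q\,\frac{m_1}{m}P(R=m),
$$
which is (a).

**(b)** If $m<3/\delta$, the stated bound exceeds $1$. So assume $m\ge3/\delta$. As $r$ runs from $0$ to $m$, the quantity $m-(1-q)r$ decreases from $m$ to $qm$ in steps smaller than $1$. We can therefore fix $r<m$ with
$$
h:=m-(1-q)r\in\big[(q+\delta/3)m,\ (q+2\delta/3)m\big].
$$
Let $\hat F$ be the empirical distribution function of the null p-values. If $R=m$, then by (4) there is $l>r$ with $p_{(l)}\le u:=lq/h$. Hence
$$
m_0\big(1-\hat F(u)\big)\le m-l\le h-lq=h(1-u).
$$
Since $u\le qm/h$, it follows that
$$
\hat F(u)-u\ge\Big(1-\frac h{m_0}\Big)\Big(1-\frac{qm}h\Big)\ge\frac{\delta^2}{9}.
$$
The Dvoretzky–Kiefer–Wolfowitz–Massart inequality [13] states that
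$$
P\Big(\sup_u|\hat F(u)-u|\ge\varepsilon\Big)\le2e^{-2m_0\varepsilon^2}.
$$
Taking $\varepsilon=\delta^2/9$ proves (b).

**(c)** Both procedures reject all non-nulls. Their false discovery proportions therefore differ by
$$
\frac{m_1}{R}-\frac{m_1}{R'}\ge\frac{m_1(R'-R)}{m^2}.
$$
By (a), the left side has expectation at most $q(m_1/m)P(R=m)$. This proves (c). ∎

## 6. Comparisons and limits

**The containments are strict.** If all p-values equal $q$, then $\mathrm{BH}^*$ rejects everything, while the GBS test and (3) reject nothing. For $m\ge2$ and $p=(0,\dots,0,mc^*_{m-1})$, it rejects everything and BH does not.

The gain over all three can be of order $m$ on a single input. Let $m$ be even, with half of the p-values equal to $q/2$ and half equal to $2q/(1+q)$. The GBS test rejects none. BH and (3) reject $m/2$. Since $mc^*_{m/2}=2q/(1+q)$, $\mathrm{BH}^*$ rejects all $m$.

On the same input, closed BH rejects at most $s=\lfloor(1+q)m/2\rfloor+1$ hypotheses. This is trivial if $s\ge m$. Otherwise, use this $s$ in [10, (5)]. In the notation there, the threshold bound $a_{k,s}\le kq/s$ forces $k\le m/2$, and then the horizon satisfies $r_{k,s}\le\max\{k,ks/(m-k)\}\le s$.

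**Two-stage procedures.** Let $r_1$ be the number of first-stage rejections of the BKY two-stage procedure. It is at most the number of BH rejections. Both that procedure and its improvement TST+ [12] use second-stage slopes of at most
$$
\frac{(m+q)\,q}{m(1+q)(m-r_1)}.
$$
This is at most $c^*_{r_1}$ exactly when $m-(1-q)r_1\le m(m-2r_1)$, which holds if $r_1<m/2$. So $\mathrm{BH}^*$ makes all of their rejections whenever the first stage rejects fewer than half of the hypotheses.

**Some incomparability is unavoidable.** $\mathrm{BH}^*$ contains neither the Benditkis–Janssen test nor minimally adaptive BH. No valid common improvement of BH and the GBS test can do so in general.

- Let $m\ge2$, with all hypotheses true and independent uniform p-values. BH has FDR exactly $q$. With positive probability, the Benditkis–Janssen test rejects something while BH does not. A procedure containing both therefore has FDR above $q$.
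- Let $m(1-q)>2$, in the Dirac–uniform configuration with $m_1=1$. Minimally adaptive BH is then $\mathrm{BH}[q/(m-1)]$ and has FDR exactly $q$. Since $mq/(1+mq)>mq/(m-1)$, with positive probability the GBS test rejects everything while minimally adaptive BH does not. As $\mathrm{FDP}=1-1/R$, a procedure containing both has FDR above $q$.

**Scope.** We do not claim FDR control under positive regression dependence. Nor do we claim that $\mathrm{BH}^*$ contains closed BH or Storey-type procedures [16], or that it has greater limiting power than the GBS test in the regular mixture models where that test is already asymptotically optimal [7]. The improvements proved here are finite-sample ones, valid for every $m$ and $q$.
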